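\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\su}{\mathrm{su}}
\newcommand{\osp}{\mathrm{osp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Riemann's Bilinear Relations and the Quantum Equivalence\\
osp$(4|4)_1$ = osp$(2|2)_{-2}$ $\oplus$ su$(2)_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhaseen showed that Legendre's relation cancels the logarithms in a product of su$(2)_0$ and osp$(2|2)_{-2}$ four-point blocks, leaving a free field correlator. He asked how this fits with the non-factorization of the Hilbert space found by Bernard and LeClair. We extend his result to any number of points and answer his question. The $2n$-point free correlator is a sum of products of hyperelliptic period determinants, one from each model, and Riemann's bilinear relations take the place of Legendre's. The sum is the only single-valued combination of these blocks, and its length, the $n$th Catalan number, is minimal. We then decompose the Fock space under the two current algebras. The odd sector factorizes. The even sector is built from three factorized layers, linked by an operator $N$ with $N^2=0$. The logarithms which cancel in the correlators are matrix elements of $N$.
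\end{abstract}

\section{Introduction}

Conformal embeddings allow a free theory to be split into interacting Wess--Zumino--Novikov--Witten (WZNW) models \cite{KZ}. For unitary theories the correlators and the Hilbert space split together. The supersymmetric theories of disordered fermions are less simple. In their study of the spin quantum Hall effect, Bernard and LeClair \cite{BL} found that
\begin{equation}\label{T}
T_{\osp(4|4)_1}=T_{\osp(2|2)_{-2}}+T_{\su(2)_0},
\end{equation}
but argued that the Hilbert space cannot be a product. They also doubted that the logarithms of the two models could cancel. Bhaseen \cite{Bh} showed that they do cancel in the four-point function, by virtue of Legendre's relation between elliptic integrals. He left open the connection between this fact and the Hilbert space argument.

Several further pieces are known. The four-point blocks, and their relation to the $c=-2$ theory, were studied in \cite{BCKT,Lud,KN}. Smirnov \cite{Sm} expressed the multipoint su$(2)_0$ blocks through hyperelliptic integrals; see also \cite{NPT}. On the algebraic side, the commutant of su$(2)_0$ in the free fields is the irreducible vacuum module of osp$(2|2)_{-2}$ \cite{LS,CLS}, and McRae and Yang \cite{MY} have determined the projective su$(2)_0$ modules. We have not found in the literature either the multipoint factorization formula or the full branching rule. In this paper we obtain both, and show how they are connected.

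The paper is arranged as follows. In section \ref{su} we put Smirnov's blocks in the form we need. In section \ref{osp} we write down osp$(2|2)_{-2}$ blocks for any number of points. In section \ref{Riemann} we combine the two and recover the free correlators (Theorem \ref{one}). In section \ref{Hilbert} we decompose the Hilbert space (Theorem \ref{two}) and identify the logarithms (Theorem \ref{three}). Three computations are given in appendices.

\section{The su$(2)_0$ WZNW model}\label{su}

We take $2n\ge4$ distinct points $z_i$ and put $z_{ij}=z_i-z_j$. For sets of labels $S,S'$ we write
\[
Q_S(x)=\prod_{i\in S}(x-z_i),\quad
\Delta(S)=\prod_{i<j\ \mathrm{in}\ S}(z_j-z_i),\quad
R(S,S')=\prod_{i\in S,\,j\in S'}z_{ij}.
\]
We write $Q$ for the polynomial of all $2n$ points, and $D=\prod_{i<j}z_{ij}$.

Each point carries an su$(2)$ doublet index $a_i=\pm$, which we call its colour. A tensor $f$ has components $f_T$, where $T$ is the set of points of colour $+$. The complement of $T$ is $\bar T$. The Knizhnik--Zamolodchikov (KZ) equation at level zero reads
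\begin{equation}\label{KZsu}
\partial_if=\sum_{j\ne i}\frac{2P^{\rm c}_{ij}-1}{4z_{ij}}\,f,
\end{equation}
where $P^{\rm c}_{ij}$ exchanges two colours. Its singlet solutions form a space of dimension $d_n=\frac1{n+1}\binom{2n}{n}$.

\subsection{Hyperelliptic Periods}

The curve $y^2=Q(x)$ has genus $g=n-1$. We represent its cohomology $H^1$ by differentials without residues, and define
\[
I(\alpha,\alpha')=-\tfrac14\sum\operatorname{Res}\Big(\int\alpha\Big)\alpha'.
\]
For a canonical basis of cycles $\mathsf a_r,\mathsf b_r$, Riemann's bilinear relations \cite{GH} state that
\begin{equation}\label{Rie}
\sum_{r=1}^g\Big(\oint_{\mathsf a_r}\alpha\oint_{\mathsf b_r}\alpha'-\oint_{\mathsf b_r}\alpha\oint_{\mathsf a_r}\alpha'\Big)=-8\pi i\,I(\alpha,\alpha').
\end{equation}
We extend $I$, the intersection form and the periods to $g$th exterior powers by taking determinants.

The \emph{primitive part} of such a power is the span of the top exterior powers of the Lagrangian subspaces. It is an irreducible representation of Sp$(2g,\mathbb C)$, of dimension $\binom{2g}{g}-\binom{2g}{g-2}=d_n$, and has an invariant orthogonal complement. Let $\cG$ be the primitive part of $\Lambda^gH_1$, with bases $\Gamma_A$ and $\Gamma^A$ satisfying $\Gamma_A\cdot\Gamma^{A'}=\delta_A^{A'}$. If $\Theta\in\Lambda^gH^1$ is primitive and $\tau\in\Lambda^gH^1$ is arbitrary, then (\ref{Rie}) and the Cauchy--Binet formula give
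\begin{equation}\label{CB}
\sum_{A=1}^{d_n}\int_{\Gamma_A}\!\Theta\int_{\Gamma^A}\!\tau=(-8\pi i)^g\,I(\Theta,\tau).
\end{equation}
The monodromy group obtained by moving the $z_i$ around one another has finite index in Sp$(2g,\mathbb Z)$ \cite{AC}. It is therefore Zariski dense and acts irreducibly on $\cG$.

\subsection{Conformal Blocks}

Let $|T|=n$. Denote by $T(j)$ whichever of $T,\bar T$ contains $j$, and by $\bar T(j)$ the other. The differential
\[
\theta_j=\frac{Q_{T(j)}(x)}{(x-z_j)^2}\frac{dx}{y}
\]
has a double pole at $z_j$ and no other pole. Suppose that $\alpha=\rho(x)dx/y$ is regular at $z_j$. Using the local parameter $\sqrt{x-z_j}$, one finds that this point contributes $\rho(z_j)/Q_{\bar T(j)}(z_j)$ to $I(\theta_j,\alpha)$.

It follows that $I(\theta_i,\theta_j)=0$. For equal colours both contributions vanish, and for opposite colours they are $\pm z_{ij}^{-2}$. It also follows that, for $K=T\setminus\{i\}$ with any $i\in T$, the element
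\begin{equation}\label{Theta}
\Theta_T=\frac{R(K,\bar T)}{\Delta(K)}\bigwedge_{k\in K}\theta_k
\end{equation}
satisfies $I(\Theta_T,\omega)=1$, where $\omega=\bigwedge_{r=0}^{g-1}x^rdx/y$. (Wedge products are taken in increasing order.) The $\theta_j$ thus span a Lagrangian subspace, and $\Theta_T$ is its normalized volume element. In particular $\Theta_T$ is primitive, does not depend on $i$, and equals $\Theta_{\bar T}$.

For $\Gamma\in\cG$ we define
\begin{equation}\label{f}
f^\Gamma_T=\frac{D^{1/4}}{R(T,\bar T)}\int_\Gamma\Theta_T,
\end{equation}
and $f^\Gamma_T=0$ if $|T|\ne n$. These are the solutions of \cite{Sm}. Since the normalization matters below, we verify (\ref{KZsu}) directly.

As $f_{\bar T}=(-1)^nf_T$, we may assume that $i\in T$. Put
\[
\Phi(w)=\frac{D^{1/4}}{\Delta(K)\,Q_{\bar T}(w)}\,A(w),\qquad
A(w)=\int_\Gamma\bigwedge_{k\in K}\frac{(x-w)Q_K(x)}{(x-z_k)^2}\frac{dx}{y},
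\]
so that $f_T=\Phi(z_i)$. The polynomial $A$ has degree less than $n$. By (\ref{Theta}), the residue of $\Phi$ at $z_j$, $j\in\bar T$, is $z_{ji}f_{K\cup j}$. Hence
\[
\Phi(w)=\sum_{j\in\bar T}\frac{z_{ji}\,f_{K\cup j}}{w-z_j}.
\]
At $w=z_i$ this gives $f_T+\sum_jf_{K\cup j}=0$, which is the singlet condition. It also gives $\Phi'(z_i)=\sum_jf_{K\cup j}/z_{ij}$.

Each differential in $A(z_i)$ depends on $z_i$ only through the factor $(x-z_i)^{1/2}$. The total derivative of $A(z_i)$ with respect to $z_i$ is therefore $\frac12A'(z_i)$, and
\[
\partial_if_T=\sum_{j\ne i}\frac{f_T}{4z_{ij}}+\frac12\Phi'(z_i)-\sum_{j\in\bar T}\frac{f_T}{2z_{ij}}
=\sum_{j\in K}\frac{f_T}{4z_{ij}}+\sum_{j\in\bar T}\frac{2f_{K\cup j}-f_T}{4z_{ij}}.
\]
This is (\ref{KZsu}). The map $\Gamma\mapsto f^\Gamma$ is non-zero, and its kernel is invariant under monodromy. It is therefore injective, and the $f^{\Gamma_A}$ form a basis of the singlet solutions.

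\section{The osp$(2|2)_{-2}$ WZNW model}\label{osp}

The four-dimensional representation $[0,1/2]$ has a basis $\beta,\gamma$ (even) and $b,c$ (odd), which we call flavours. This grading is opposite to that of \cite{Bh}, which is immaterial. The invariant form is $\eta_{\beta\gamma}=\eta_{\gamma\beta}=\eta_{bc}=-\eta_{cb}=1$.

To each perfect matching $\pi$ of the points there corresponds an invariant tensor $\eta_\pi$, the graded product of the $\eta$'s along its pairs. Let $P_{ij}$ be the graded exchange of two flavours, and $E_{ij}$ the contraction with $\eta$ followed by the insertion of $\eta$. Then $P_{ij}$ relabels a matching, while $E_{ij}$ replaces the pairs $(ik)(jl)$ by $(ij)(kl)$. If $(ij)$ is already a pair, $E_{ij}$ gives the superdimension, which is zero. The KZ equation at level $-2$ (see \cite{MS} for four points) is
\begin{equation}\label{KZosp}
\partial_iG=-\sum_{j\ne i}\frac{P_{ij}-E_{ij}}{4z_{ij}}\,G.
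\end{equation}

We label a component of $G$ by the sets $B,C,X,Y$ of points which carry the flavours $\beta,\gamma,b,c$ respectively. The component is taken to be zero unless $|B|=|C|=\nu$ and $|X|=|Y|=n-\nu$ for some $\nu$. In that case we define, for $\Gamma\in\cG$,
\begin{equation}\label{G}
G^\Gamma=D^{-1/4}\,\kappa\int_\Gamma\tau,\qquad
\tau=\bigwedge_{r=0}^{g-1}\frac{x^r\,Q_B(x)}{Q_C(x)}\frac{dx}{y},
\end{equation}
\begin{equation}\label{kappa}
\kappa=(-1)^{n\nu+\iota}\,\frac{\Delta(X)\Delta(Y)}{R(B,C)}\prod_{j\in C}Q'(z_j).
\end{equation}
Here $\iota$ counts the pairs $i\in X$, $j\in Y$ with $i>j$. The differentials in $\tau$ have poles only at branch points, and have no residues. For $n=2$ their periods are complete elliptic integrals. The form of (\ref{G}) is suggested by the free field representation of \cite{Lud,BCKT}. That it solves (\ref{KZosp}) is proved in the next section.

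\section{Riemann's Relations and osp$(4|4)_1$}\label{Riemann}

\subsection{Free Fields}

The osp$(4|4)_1$ currents are the bilinears in eight fields of weight $1/2$, with
\[
\phi^a_\alpha(z)\,\phi^{a'}_{\alpha'}(w)\sim\frac{\epsilon^{aa'}\eta_{\alpha\alpha'}}{z-w},\qquad \epsilon^{+-}=-\epsilon^{-+}=1.
\]
The su$(2)_0$ currents act on the colour $a$, and the osp$(2|2)_{-2}$ currents on the flavour $\alpha$. Put $M_{ij}=\epsilon^{a_ia_j}/z_{ij}$. Wick's theorem gives
\begin{equation}\label{Psi}
\Psi=\langle\phi(z_1)\cdots\phi(z_{2n})\rangle=\sum_\pi\eta_\pi\prod_{(ij)\in\pi}M_{ij}.
\end{equation}
As in the unitary level-rank duality \cite{NT}, $\Psi$ obeys the sum of the two KZ equations:
\begin{equation}\label{KZtot}
\partial_i\Psi=\sum_{j\ne i}\frac{(2P^{\rm c}_{ij}-1)-(P_{ij}-E_{ij})}{4z_{ij}}\,\Psi.
\end{equation}
This expresses (\ref{T}). We check it in appendix \ref{wick}.

\subsection{Embedding Blocks}

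\begin{theorem}\label{one}
Let $n\ge2$. The $G^{\Gamma^A}$ are $d_n$ independent, osp$(2|2)$-invariant solutions of (\ref{KZosp}), and
\begin{equation}\label{main}
\Psi=\Big(\frac{i}{8\pi}\Big)^{n-1}\sum_{A=1}^{d_n}f^{\Gamma_A}\otimes G^{\Gamma^A}.
\end{equation}
Every single-valued linear combination of the products $f^{\Gamma}\otimes G^{\Gamma'}$ is a multiple of $\Psi$. At no configuration of distinct points is $\Psi$ a sum of fewer than $d_n$ products of a colour tensor and a flavour tensor.
\end{theorem}

\begin{proof}
If $|T|\ne n$, $|B|\ne|C|$ or $|X|\ne|Y|$, both sides of (\ref{main}) vanish. For the remaining components, (\ref{CB}) turns the right hand side into $\kappa\,I(\Theta_T,\tau)/R(T,\bar T)$. This is a rational function, and in appendix \ref{det} we show that it equals the corresponding component of $\Psi$.

Now substitute (\ref{main}) into (\ref{KZtot}) and use (\ref{KZsu}). Independent solutions of a first order system are independent at every point, so we may equate the coefficients of each $f^{\Gamma_A}$. This gives (\ref{KZosp}) for each $G^{\Gamma^A}$. Invariance follows in the same way from that of $\Psi$. The map $\Gamma\mapsto G^\Gamma$ is non-zero because $\Psi\ne0$, and so it is injective by the irreducibility of $\cG$.

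Both families in (\ref{main}) are thus independent at every point, and $\Psi$ has tensor rank exactly $d_n$. Finally, the phases of $D^{\pm1/4}$ cancel in a product. A single-valued combination therefore corresponds to a monodromy invariant vector in $\cG\otimes\cG$, and this is unique up to scale by Schur's lemma.
\end{proof}

For $n=2$, equation (\ref{Rie}) is Legendre's relation and (\ref{main}) is the two-term combination of \cite{Bh}. For six, eight and ten points one needs $5$, $14$ and $42$ terms.

\section{The Hilbert Space}\label{Hilbert}

\subsection{Branching Rules}

Let $\cH=\cH^{\rm even}\oplus\cH^{\rm odd}$ be the Neveu--Schwarz Fock space, split by the number of oscillators. By (\ref{T}), the diagonalizable operator $L_0$ is the sum of the commuting operators $L_0^{\su}$ and $L_0^{\osp}$. Its eigenspaces are finite-dimensional. We define
\[
N=\text{the nilpotent part of }L_0^{\su}.
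\]
The nilpotent part of $L_0^{\osp}$ is then $-N$. Each current mode is an eigenvector of $[L_0^{\su},\,\cdot\,]$, so $N$ commutes with both current algebras.

Let $\cV_j$ be the su$(2)_0$ Weyl module, generated freely by the negative modes from a primary multiplet of spin $j$. Let $\cS_j$ be its irreducible quotient. We use the following facts about the category of finite length modules with these composition factors (\cite{MY}, Theorem 1.3 with $p=2$, $q=1$). Here $k=1,2,\dots$.
\begin{itemize}
\item[(a)] $\cV_{k-1/2}$ is irreducible, self-dual and projective.
\item[(b)] There is a self-dual projective module $\cP_k$ with
\[0\to\cV_{k-1}\to\cP_k\to\cV_k\to0.\]
Its head and socle are $\cS_k$, its middle layer is $\cS_{k-1}\oplus\cS_{k+1}$, and $L_0^{\su}$ is not diagonalizable on it. The module $\cP_0=\cV_0$ is also projective.
\end{itemize}

The two Cartan charges of osp$(2|2)$ are $m=\#\beta-\#\gamma$ and $\ell=\#b-\#c$. Let $\cA$ be the irreducible vacuum module of osp$(2|2)_{-2}$, and $\cW$ the irreducible module built on $[0,1/2]$. We do not distinguish a module from its parity reversal. Let $\sigma$ be the spectral flow which changes the quantum numbers of a state by
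\begin{equation}\label{flow}
(L_0^{\osp},m,\ell)\mapsto\big(L_0^{\osp}+\tfrac12(\ell-m),\,m+1,\,\ell+1\big).
\end{equation}
It is an automorphism, since $\ell-m$ is even for every current. Finally, put
\[
I_k=\{-k+1,\,-k+3,\,\dots,\,k-1\},\qquad \mathcal X_k=\bigoplus_{s\in I_k}\sigma^s\cA.
\]

\begin{theorem}\label{two}
(i) On $\cH^{\rm odd}$ we have $N=0$, and under the two current algebras
\[
\cH^{\rm odd}\cong\bigoplus_{k\ge1}\ \bigoplus_{s\in I_k}\cV_{k-1/2}\otimes\sigma^s\cW.
\]
(ii) On $\cH^{\rm even}$ we have $N^2=0$ and $N\ne0$. Under su$(2)_0$ alone, $\cH^{\rm even}\cong\bigoplus_{k\ge1}\cP_k\otimes\mathcal X_k$. Under both algebras, the layers of $0\subset\im N\subset\ker N\subset\cH^{\rm even}$ are
\begin{align*}
\im N\cong\cH^{\rm even}/\ker N&\cong\bigoplus_{k\ge1}\cS_k\otimes\mathcal X_k,\\
\ker N/\im N&\cong\bigoplus_{k\ge1}(\cS_{k-1}\oplus\cS_{k+1})\otimes\mathcal X_k.
\end{align*}
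(iii) Every submodule which is a product of an su$(2)_0$ module and an osp$(2|2)_{-2}$ module lies in $\ker N$. Hence $\cH^{\rm even}$ is not a sum of such products.
\end{theorem}

\begin{proof}
Let $\mathfrak n_+$ and $\mathfrak n_-$ be the algebras of positive and negative modes of the su$(2)_0$ currents. We use the standard non-degenerate form on $\cH$ in which the oscillator monomials are orthogonal. The adjoint of a current mode is a mode of the same algebra, with opposite mode number and charges. The resulting duality preserves characters, and so fixes irreducible modules.

\emph{Step 1: $\cH$ is free over $U(\mathfrak n_-)$, and $H^1(\mathfrak n_+,\cH)=0$.}
Write $\cH=\cH_{\beta\gamma}\otimes\cH_{bc}$. The colour currents act on the two factors at levels $-1$ and $+1$. At level $-1$ every Weyl module is irreducible \cite{Mal,ACGY}. Working upwards in $L_0$, we may filter $\cH_{\beta\gamma}$ by submodules whose successive quotients are highest weight modules. These quotients must be Weyl modules, and so $\cH_{\beta\gamma}$ is free. The tensor product of a free module with any module is free, so $\cH$ is free. In each degree, $H^1(\mathfrak n_+,\cH)$ is dual to $H_1(\mathfrak n_-,\cH)=0$.

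\emph{Step 2: under su$(2)_0$, $\cH$ is a direct sum of copies of the $\cV_{k-1/2}$ and $\cP_k$.}
We follow the usual argument for tilting modules \cite{So}. It suffices to treat one generalized eigenspace $F$ of $L_0^{\osp}$, in which every submodule is graded by $L_0$.

Every vector of $F$ generates a module of finite length. The modules $\cV_{k-1/2}$ and $\cP_k$ are self-dual and projective, hence injective. By Baer's criterion, any direct sum of them is injective among unions of finite length modules. Choose a maximal family of such submodules of $F$ whose sum is direct, and let $F'$ be a complement to that sum.

Suppose that $F'\ne0$, and take a spin $j$ multiplet of lowest weight in $F'$. It is primary. It is also independent modulo $\mathfrak n_-\cH$, because $F'$ is a direct summand. By freeness it generates a copy of $\cV_j$. For half-odd $j$ this contradicts maximality.

For integer $j$ we use $H^1(\mathfrak n_+,F')=0$. In any extension of $\cV_{j+1}$ by $F'$, the generating multiplet then lifts to a primary multiplet, so the extension splits. The inclusion $\cV_j\to F'$ therefore extends to $\cP_{j+1}$. The extended map is injective, because the socle of $\cP_{j+1}$ lies in $\cV_j$. This again contradicts maximality, so $F'=0$.

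\emph{Step 3: the layers.}
The osp$(2|2)_{-2}$ currents act on the multiplicity spaces
\[
U_k=\Hom_{\su}(\cV_{k-1/2},\cH),\qquad Z_k=\Hom_{\su}(\cS_k,\cH).
\]
Half-odd spins occur in $\cH^{\rm odd}$ and integer spins in $\cH^{\rm even}$. Thus $\cH^{\rm odd}=\bigoplus\cV_{k-1/2}\otimes U_k$, and $N=0$ there.

The algebra $\operatorname{End}\cP_k$ is two-dimensional, and $N$ is a non-zero nilpotent element of it. So $N$ maps the head of $\cP_k$ onto its socle. This gives $N^2=0$ and $\cH^{\rm even}/\ker N\cong\im N=\bigoplus\cS_k\otimes Z_k$.

For $j\ge0$ and $k=j\pm1\ge1$, fix a map $\cP_j\to\cP_k$ which sends the head onto the $\cS_j$ in the middle layer. Composition with it defines a map
\[
Z_k\cong\Hom_{\su}(\cP_k,\cH^{\rm even}/\ker N)\longrightarrow\Hom_{\su}(\cP_j,\ker N/\im N).
\]
This map is natural in the su$(2)_0$ module $\cH$, and so commutes with the osp$(2|2)_{-2}$ currents. Summed over $k=j\pm1$ it is bijective, as one sees on each indecomposable summand of $\cH$. Hence $\ker N/\im N\cong\bigoplus(\cS_{k-1}\oplus\cS_{k+1})\otimes Z_k$.

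\emph{Step 4: $Z_1=\cA$ and $U_1=\cW$.}
In appendix \ref{char} we compute the characters of the multiplicity spaces and find
\begin{equation}\label{chars}
\ch U_k=\sum_{s\in I_k}\ch\sigma^sU_1,\qquad \ch Z_k=\sum_{s\in I_k}\ch\sigma^sZ_1.
\end{equation}
The terms of each sum are distinct. The characters also show that the only state of weight $L_0^{\osp}\le1/8$ in $Z_1$ is the vacuum, and that the only such states in $U_1$ are the multiplet $[0,1/2]$.

Take any non-zero subquotient of $Z_1$ or $U_1$. In its lowest weight space, choose a state of definite charges with $\ell$ maximal. It is annihilated by the positive modes and by the zero modes which raise $\ell$, so its weight is the Casimir value $(\ell^2-m^2)/8$ (\cite{BL}, equation (4.14)). The flavour su$(2)$ currents act only on $\cH_{bc}$, integrably and at level one. Hence $\ell=0$ or $1$, and the weight is at most $1/8$.

The states of weight at most $1/8$ form a single irreducible osp$(2|2)$ multiplet. They cannot occur both in a submodule and in the corresponding quotient. So $Z_1$ and $U_1$ are irreducible, as claimed.

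\emph{Step 5: the other multiplicity spaces.}
Irreducible characters are linearly independent. By (\ref{chars}), the composition factors of $U_k$ and $Z_k$ are the $\sigma^s\cW$ and $\sigma^s\cA$ with $s\in I_k$, each occurring once.

The form on $\cH$ makes $\cH^{\rm odd}$ self-dual. Since $N$ is self-adjoint, the dual of $\im N$ is $\cH^{\rm even}/\ker N\cong\im N$. Hence $U_k$ and $Z_k$ are self-dual. An irreducible submodule of either is then also a quotient. As it occurs only once, it splits off. Both spaces are therefore direct sums of their factors, which proves (i) and (ii).

For (iii), note that on a product the nilpotent parts of $L_0^{\su}$ and $L_0^{\osp}$ have the form $N_1\otimes1$ and $1\otimes N_2$. Their sum vanishes. Hence $N_1$ is a scalar, and being nilpotent it is zero.
\end{proof}

The identification $Z_1=\cA$ is the commutant theorem of \cite{LS,CLS}. The layers in (ii) have the staircase pattern known from Temperley--Lieb spin chains \cite{RS}, and multiplets of the same sizes $k$ occur in the extended su$(2)_0$ algebras of Nichols \cite{Nic}.

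As a check, $\cH$ has $32$ states at $L_0=1$ and $96$ states at $L_0=3/2$. The terms $k=1,2$ of the theorem account for these as $14+18$ and $64+32$. Let $J^a=J^a_{bc}+J^a_{\beta\gamma}$ be the spin currents. The Sugawara formula gives
\[
N\big(J^a_{bc}-J^a_{\beta\gamma}\big)_{-1}|0\rangle=J^a_{-1}|0\rangle.
\]
The state on the left is the one from which Bernard and LeClair derived their contradiction. It is the lowest state in the head of $\cP_1$.

\subsection{The Origin of the Logarithms}

We can now connect the two theorems. Divide the points into an outer group $z'$ and an inner group $z''$, the latter consisting of the last $p$ points. Define
\[
\Xi(u,\tilde u)=\Big\langle\phi(z_1)\cdots\phi(z_{2n-p})\;u^{L_0^{\su}}\,\tilde u^{L_0^{\osp}}\;\phi(z_{2n-p+1})\cdots\phi(z_{2n})\Big\rangle
\]
as a series in $u$, $\tilde u$ and their logarithms, by summing over the joint generalized eigenspaces of $L_0^{\su}$ and $L_0^{\osp}$.

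\begin{theorem}\label{three}
As expansions about $u=\tilde u=0$,
\[
\Xi(u,\tilde u)=\Big(\frac{i}{8\pi}\Big)^{n-1}u^{3p/8}\,\tilde u^{p/8}\sum_{A=1}^{d_n}f^{\Gamma_A}(z',uz'')\otimes G^{\Gamma^A}(z',\tilde uz'').
\]
\end{theorem}

\begin{proof}
The operator $L_0^{\osp}$ commutes with the colour currents, while $u^{L_0^{\su}}$ rescales their argument. Moreover
\[
[L_0^{\su},\phi(z)]=z\,(L_{-1}^{\su}\phi)(z)+\tfrac38\phi(z).
\]
Apply the current Ward identities to $L_{-1}^{\su}\phi$, as in the derivation of the KZ equation \cite{KZ}. It follows that $u^{-3p/8}\,\Xi$ satisfies the same ordinary differential equation in $u$ as $f(z',uz'')$. Likewise $\tilde u^{-p/8}\,\Xi$ satisfies the same equation in $\tilde u$ as $G(z',\tilde uz'')$. Both equations have a regular singular point at the origin.

The exponents of $u$ in $\Xi$ are non-negative by Theorem \ref{two}. For each of them the exponents of $\tilde u$ are bounded below, because $L_0\ge0$. Hence $\Xi$ is a linear combination of products of solutions of the two equations, with coefficients independent of $u$ and $\tilde u$.

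On the diagonal $u=\tilde u$ these products form a fundamental system for the tensor product equation, so they remain independent. There $\Xi=u^{p/2}\Psi(z',uz'')$, and (\ref{main}) fixes the coefficients.
\end{proof}

By Theorem \ref{two}, logarithms enter the left hand side only through the operator
\[
u^N\tilde u^{-N}=1+N\log(u/\tilde u).
\]
The logarithmic terms of the blocks are therefore matrix elements of $N$. They are absent when $p$ is odd, and of first order when $p$ is even. The free correlator is the case $u=\tilde u$, in which they cancel.

\section{Conclusions}

We have expressed every $2n$-point function of the osp$(4|4)_1$ free fields through su$(2)_0$ and osp$(2|2)_{-2}$ blocks, and have decomposed the Fock space under the two algebras. The observations of \cite{BL} and \cite{Bh} have a common cause: the nilpotent parts of the two Sugawara Hamiltonians are $N$ and $-N$. Because these add up to zero, the logarithms cancel. Because they do not vanish separately, the Hilbert space is not a sum of products.

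Our results concern the chiral Neveu--Schwarz sector with two colours. The Ramond sector, and the analogous embeddings with more colours, remain to be treated.

\appendix

\section{The Free Field KZ Equation}\label{wick}

By symmetry it suffices to take $i=1$ in (\ref{KZtot}). We collect the coefficient of $\eta_\pi$ for a matching $\pi$ which contains the pair $(12)$, and write $w_\pi=\prod M_{ij}$. The left hand side gives $-w_\pi/z_{12}$. On the right, the action of $2P^{\rm c}_{12}-1-P_{12}$ on the term $\pi$ gives the same.

The remaining contributions split into groups, one for each other pair of $\pi$. Take that pair to be $(34)$, and put
\[
A_1=\epsilon^{a_1a_2}\epsilon^{a_3a_4},\quad A_2=\epsilon^{a_1a_3}\epsilon^{a_2a_4},\quad A_3=\epsilon^{a_1a_4}\epsilon^{a_2a_3}.
\]
Since $A_1=A_2-A_3$, we have $(2P^{\rm c}_{14}-1)A_1=-(2P^{\rm c}_{13}-1)A_1=A_2+A_3$. Up to a common factor the group is
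\begin{multline*}
\frac1{z_{12}}\Big(\frac{A_2}{z_{13}z_{24}}+\frac{A_3}{z_{14}z_{23}}\Big)
+\frac{A_2+A_3}{z_{12}z_{34}}\Big(\frac1{z_{14}}-\frac1{z_{13}}\Big)\\
-\frac{A_3}{z_{13}z_{14}z_{23}}-\frac{A_2}{z_{14}z_{13}z_{24}}.
\end{multline*}
The four terms come from $E_{12}$, the colour operators, $P_{13}$ and $P_{14}$. The second term equals $-(A_2+A_3)/(z_{12}z_{13}z_{14})$, and the other three add up to its negative.

\section{Evaluation of the Intersection Determinant}\label{det}

For a set $S$ put $R_T(S)=R(S\cap T,S\setminus T)$, and let $\varsigma_\nu=(-1)^{\nu(\nu-1)/2}$. The matrix $M_{BC}=(M_{ij})_{i\in B,j\in C}$ consists of two Cauchy blocks, which join points of opposite colour. Put $S=B\cup C$. If $|S\cap T|=\nu$, the identities of Cauchy and Borchardt \cite{Bo} give
\begin{equation}\label{cauchy}
\det M_{BC}=\varsigma_\nu\frac{\Delta(B)\Delta(C)}{R_T(S)},\qquad
\det\big(M_{ij}^2\big)_{BC}=\det M_{BC}\,\per M_{BC}.
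\end{equation}
The sign follows by induction, on letting a point of $B$ approach a point of $C$ of opposite colour. If $|S\cap T|\ne\nu$ the blocks are not square, and both determinants and the permanent vanish.

In (\ref{Psi}) the bosons give $\per M_{BC}$ and the fermions give $(-1)^\iota\varsigma_{n-\nu}\det M_{XY}$. Using (\ref{cauchy}) for $X,Y$, we obtain
\begin{equation}\label{PsiT}
\Psi_T=(-1)^\iota\,\frac{\Delta(X)\Delta(Y)}{R_T(X\cup Y)}\,\per M_{BC}.
\end{equation}

We now compute $I(\Theta_T,\tau)$. Consider the differentials $p(x)dx/(Q_Cy)$, where $p$ is a polynomial of degree less than $g+\nu$. They include the factors of $\tau$ (for which $p=x^rQ_B$), the factors of $\omega$ (for which $p=x^rQ_C$), and the $\theta_j$ with $j\in C$. For the last of these the numerator is
\[
p_j=\frac{Q_C\,Q_{T(j)}}{(x-z_j)^2},
\]
which vanishes at all the other points of $C$.

Let $\theta_C=\bigwedge_{j\in C}\theta_j$. We compare $\tau\wedge\theta_C$ with $\omega\wedge\theta_C$ in the top exterior power of this space of polynomials. Reducing the $p_j$ modulo $Q_B$ in the first, and modulo $Q_C$ in the second, gives
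\[
\tau\wedge\theta_C=\lambda\,\omega\wedge\theta_C\qquad\text{with}\qquad
\lambda=\frac{\det\big(p_j(z_i)\big)_{i\in B,j\in C}}{\Delta(B)}\cdot\frac{\Delta(C)}{\prod_{j\in C}p_j(z_j)},
\]
and $\omega\wedge\theta_C\ne0$. Thus $\tau-\lambda\omega$ is a sum of terms each containing some $\theta_j$. Such terms pair to zero with $\Theta_T$, and so $I(\Theta_T,\tau)=\lambda$.

For $i\in B$ and $j\in C$ we have
\[
p_j(z_i)=Q_C(z_i)\,Q_{\bar T(i)}(z_i)\,M_{ij}^2,\qquad
p_j(z_j)=\frac{Q_C'(z_j)\,Q'(z_j)}{Q_{\bar T(j)}(z_j)}.
\]
If $|S\cap T|\ne\nu$, then $\lambda=0=\Psi_T$. Otherwise we use (\ref{cauchy}), together with
\[
\prod_{j\in C}Q_C'(z_j)=\varsigma_\nu\Delta(C)^2,\qquad
\prod_{i\in S}Q_{\bar T(i)}(z_i)=(-1)^{n\nu}\,\frac{R_T(S)\,R(T,\bar T)}{R_T(X\cup Y)}.
\]
The result is
\[
\frac{I(\Theta_T,\tau)}{R(T,\bar T)}=(-1)^{n\nu}\,\frac{R(B,C)\,\per M_{BC}}{R_T(X\cup Y)\prod_{j\in C}Q'(z_j)}.
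\]
Multiplying by (\ref{kappa}) gives (\ref{PsiT}), as required.

\section{Characters}\label{char}

We take traces of $q^{L_0}t^{2J^3}v^mw^\ell$. Put $\varphi=\prod_{r\ge1}(1-q^r)$ and
\[
\delta=(t-t^{-1})\,\varphi\prod_{r\ge1}(1-t^2q^r)(1-t^{-2}q^r).
\]
Then $\delta\ch\cV_j=q^{(d^2-1)/8}(t^d-t^{-d})$, where $d=2j+1$. Jacobi's triple product gives
\[
\ch\cH_{bc}=\varphi^{-2}\sum_{p\equiv\ell\ (\mathrm{mod}\ 2)}t^pw^\ell q^{(p^2+\ell^2)/4}.
\]
Kronecker's identity, which is the affine sl$(2|1)$ denominator formula \cite{KW}, gives
\[
\delta\ch\cH_{\beta\gamma}=\varphi^{-1}\sum_m v^m\sum_{e}q^{(e^2-1-m^2)/4}(t^e-t^{-e}),
\]
where $e$ runs over $|m|+1,|m|+3,\dots$. This is the character of the level $-1$ decomposition studied in \cite{ACGY,ADS}.

Multiplying the two and extracting the coefficient of $t^d$, we find $\ch\cH=\sum_j\mu_j\ch\cV_j$, with
\begin{gather*}
\mu_j=\varphi^{-3}\sum_{m+\ell\equiv2j\ (\mathrm{mod}\ 2)}v^mw^\ell q^{(\ell^2-m^2)/4}\,c_j(m),\\
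c_j(m)=\sum_e\Big(q^{((2e-d)^2-1)/8}-q^{((2e+d)^2-1)/8}\Big).
\end{gather*}
The flow (\ref{flow}) preserves $L_0^{\osp}-(\ell^2-m^2)/4$. On a character of this form, $\sigma^s$ therefore acts by $c(m)\mapsto c(m-s)$.

For $j=k-1/2$ the sum telescopes to
\[
c_j(m)=\sum_{s\in I_k}q^{(m-s)^2/2-1/8}.
\]
Since $\mu_{k-1/2}=\ch U_k$, this proves the first formula in (\ref{chars}).

For integer $j$, put $a(r)=\sum_{i\ge0}(-1)^iq^{(r+i)(r+i+1)/2}$. This function is even in $r$ and satisfies $a(r)+a(r+1)=q^{r(r+1)/2}$. The two powers of $q$ in $c_j$ are of this form, with $r=e-j-1$ and $r=e+j$. Hence
\[
c_j(m)=\sum_{r=|m|-j}^{|m|+j}a(r)=\sum_{s\in I_j\cup I_{j+1}}a(m-s),
\]
where $I_0$ is empty. Each $\cP_k$ contains $\cV_{k-1}$ and $\cV_k$ once, so $\mu_0=\ch Z_1$ and $\mu_j=\ch Z_j+\ch Z_{j+1}$ for $j\ge1$. Induction on $j$ proves the second formula in (\ref{chars}). The leading terms are
\[
\ch Z_1=1+O(q),\qquad \ch U_1=q^{1/8}(v+v^{-1}+w+w^{-1})+O(q^{9/8}).
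\]

\begin{thebibliography}{99}
\bibitem{KZ} V. G. Knizhnik and A. B. Zamolodchikov, Nucl. Phys. B {\bf 247}, 83 (1984).
\bibitem{BL} D. Bernard and A. LeClair, \emph{Quasi-spin-charge separation and the spin quantum Hall effect}, cond-mat/0003075.
\bibitem{Bh} M. J. Bhaseen, \emph{Legendre's relation and the quantum equivalence osp$(4|4)_1$ = osp$(2|2)_{-2}\oplus$ su$(2)_0$}, cond-mat/0011229.
\bibitem{BCKT} M. J. Bhaseen, J.-S. Caux, I. I. Kogan and A. M. Tsvelik, cond-mat/0012240.
\bibitem{Lud} A. W. W. Ludwig, cond-mat/0012189.
\bibitem{KN} I. I. Kogan and A. Nichols, hep-th/0107160.
\bibitem{Sm} F. A. Smirnov, \emph{Remarks on deformed and undeformed Knizhnik--Zamolodchikov equations}, hep-th/9210051.
\bibitem{NPT} A. Nakayashiki, S. Pakuliak and V. Tarasov, q-alg/9712002.
\bibitem{LS} A. R. Linshaw and B. Song, arXiv:2109.09050.
\bibitem{CLS} T. Creutzig, A. R. Linshaw and B. Song, arXiv:2211.15032.
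\bibitem{MY} R. McRae and J. Yang, \emph{The non-semisimple Kazhdan--Lusztig category for affine $\mathfrak{sl}_2$ at admissible levels}, arXiv:2312.01088.
\bibitem{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry} (Wiley, 1978), chapter 2.
\bibitem{AC} N. A'Campo, Comment. Math. Helv. {\bf 54}, 318 (1979).
\bibitem{MS} Z. Maassarani and D. Serban, Nucl. Phys. B {\bf 489}, 603 (1997).
\bibitem{NT} T. Nakanishi and A. Tsuchiya, Commun. Math. Phys. {\bf 144}, 351 (1992).
\bibitem{Mal} F. G. Malikov, Leningrad Math. J. {\bf 2}, 269 (1991).
\bibitem{ACGY} D. Adamovi\'c, T. Creutzig, N. Genra and J. Yang, arXiv:2001.08048.
\bibitem{So} W. Soergel, Represent. Theory {\bf 2}, 432 (1998).
\bibitem{RS} N. Read and H. Saleur, Nucl. Phys. B {\bf 777}, 316 (2007).
\bibitem{Nic} A. Nichols, \emph{Extended chiral algebras in the SU$(2)_0$ WZNW model}, hep-th/0112094.
\bibitem{Bo} C. W. Borchardt, J. Reine Angew. Math. {\bf 53}, 193 (1857).
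\bibitem{KW} V. G. Kac and M. Wakimoto, hep-th/9407057.
\bibitem{ADS} T. Arakawa, X. Dai and B. Song, arXiv:2610.08000.
\end{thebibliography}

\end{document}
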